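\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Heat Transport in the Heisenberg Spin Chain\\[2pt]
\large The Exact Resistance between Weakly Coupled Baths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study heat conduction in the isotropic spin-$\frac12$ Heisenberg chain in a
magnetic field. Its end spins relax at rate $\Gamma$, either through a quantum
master equation or through stochastic resets. For exchange constant $\lambda$
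and mean magnetization $m\neq0$, we prove that the linear-response resistance of
a chain of $N$ spins is
\[
R_N=\frac2\Gamma+\frac{1}{2\lambda|m|}\tanh\frac N\ell+o(1),\qquad
\ell=\frac{2\lambda}{\eta\Gamma|m|},
\]
as $\Gamma\to0$, uniformly in $N$. Here $\eta=\frac12$ for the master equation
and $\eta=1$ for the stochastic bath. The formula holds at every finite,
nonzero bath temperature and gives the whole crossover from an apparent
Fourier law to ballistic transport. A long chain adds to its contacts the
resistance $1/(2\lambda|m|)$, which is the same for both baths. The proof uses
two variational principles, with trial operators built from a large auxiliary
spin.
\end{abstract}

\section{Introduction}

Fourier's law says that the thermal resistance of a wire grows in proportion to
its length. Deciding from the microscopic dynamics whether a given chain obeys
this law is an old and largely open problem \cite{bonetto}. For quantum spin
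chains, the usual expectation is that chaotic chains obey it, while integrable
chains can carry heat ballistically \cite{zotos,MMPC,reviews}. The direct test
is to attach a bath to each end and follow the stationary current as the length
$N$ grows.

Mej\'ia-Monasterio and Wichterich \cite{MW} carried out this test numerically
with two kinds of bath: stochastic resets of the end spins \cite{MMPC}, and a
quantum master equation (QME) of Lindblad form \cite{Wichterich}. They applied
the second to the Heisenberg chain in a field. Short chains had earlier
appeared to conduct normally \cite{MHGM}. By extrapolating from $N\le12$, they
concluded that the current nevertheless survives as $N\to\infty$. The limiting
value, and the length at which the behaviour changes, were not determined
analytically.

Much has been learned since. The steady state is known exactly for fully
polarizing baths \cite{Prosen-strong,KPS}. For thermal baths there are
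expansions in the bath coupling at fixed $N$ \cite{Prosen-weak,BP}. At the
isotropic point their terms grow with $N$, so they do not reach long chains.
Transmission formulas exist for noninteracting chains \cite{JFG}. At zero
magnetization, simulations give a resistance of order $N^{1/2}$
\cite{Znidaric}. The corresponding dynamical exponent $3/2$ of the closed chain
was explained by kinetic theory \cite{GV} and has recently been derived
microscopically; see \cite{Takasan} and the references there. For closed
chains at nonzero magnetization, conserved charges force a nonzero Drude weight
\cite{zotos}. A Drude weight, however, does not determine the resistance between
two baths. To our knowledge, no asymptotically exact expression for that
resistance, valid for all lengths and for baths at a general temperature, has
been obtained for the Heisenberg chain.

In this paper we obtain such an expression for weak contacts, in linear
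response. The error is uniform in $N$, so the thermodynamic limit may be taken
before the weak-coupling limit. Both kinds of bath are treated together.

Two ingredients of the proof are borrowed. The variational bounds are versions
of the Dirichlet and Thomson principles for nonreversible Markov generators
\cite{GL,LMS}. The trial operators come from Sutherland's relation
\cite{Sutherland} for an auxiliary spin. This is the source of the quasilocal
charges of \cite{IMP}, and it is also the tool of \cite{Takasan}. What we add is
a choice of these operators that fits the baths exactly, together with sharp
estimates of their boundary terms at nonzero magnetization.

In Section~\ref{sec:baths} we define the baths, state the result and derive the
variational bounds. In Section~\ref{sec:aux} we construct the trial operators.
In Section~\ref{sec:fourier} we use them to prove the theorem. The consequences
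and limitations are discussed in Section~\ref{sec:disc}, and
Section~\ref{sec:final} concludes.

\section{Stochastic Baths and the Quantum Master Equation}
\label{sec:baths}

We consider $N\ge2$ spins with Hamiltonian
\begin{equation}
\mathcal H=\frac\Omega2 M+\lambda\sum_{x=1}^{N-1}\vec\sigma_x\cdot\vec\sigma_{x+1},
\qquad M=\sum_{x=1}^N\sigma^z_x,\qquad \lambda>0 .
\end{equation}
Up to a constant, the exchange term is $gH_0$, where $g=2\lambda$,
$H_0=\sum_xP_{x,x+1}$, and $P_{x,x+1}$ swaps two spins. We write
$\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$.

A bath at inverse temperature $\beta_b$, with $b=L,R$, favours the
magnetization $m_b=-\tanh(\beta_b\Omega/2)$. Observables evolve under
$i[\mathcal H,\cdot\,]+\mathcal D_L+\mathcal D_R$. The two dissipators act on
sites $1$ and $N$ respectively, by
\begin{equation}\label{eq:bath}
\mathcal D_b(1)=0,\qquad \mathcal D_b(\sigma^z)=-\Gamma(\sigma^z-m_b),\qquad
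\mathcal D_b(\sigma^\pm)=-\eta\Gamma\sigma^\pm ,
\end{equation}
with $\eta\ge\frac12$. Two cases are of particular interest.

\smallskip\noindent
({\it i}) \emph{Master equation.} The jump operators $\sigma^\pm$ act at rates
$\Gamma(1\pm m_b)/2$, which gives $\eta=\frac12$. This is the QME of
\cite{MW,Wichterich} in its rotating-wave form. The omitted off-diagonal rates
multiply terms that oscillate at frequency $2\Omega$.

\smallskip\noindent
({\it ii}) \emph{Stochastic bath.} The end spin is measured and then prepared
afresh with the thermal probabilities, as in \cite{MMPC,MW}. We let this happen
at the times of a Poisson process of rate $\Gamma$, rather than periodically.
This gives $\eta=1$.

\subsection{The resistance}

Put $m_{L,R}=m\pm\delta/2$. In the steady state the magnetization current is
\[
J=\Gamma(m_L-\ave{\sigma^z_1})=\Gamma(\ave{\sigma^z_N}-m_R).
\]
As in \cite{MW}, the heat current is the current $\Omega J/2$ of Zeeman energy.
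We define
\begin{equation}
R_N=\lim_{\delta\to0}\frac\delta J=\frac2\Gamma+r_N,\qquad
r_N=\lim_{\delta\to0}\frac{\ave{\sigma^z_1}-\ave{\sigma^z_N}}{J}.
\end{equation}
The term $2/\Gamma$ belongs to the contacts and $r_N$ to the chain. At
temperature $T$ the thermal conductance is $\Omega^2(1-m^2)/(4T^2R_N)$.

\begin{theorem}\label{thm:main}
Fix $\eta\ge\frac12$ and $m_0<1$, and put $\ell=2\lambda/(\eta\Gamma|m|)$.
Consider any sequence of parameters $(\lambda,\Gamma,m,N)$ with
$0<|m|\le m_0$, $N\ge2$ and $\Gamma/(\lambda|m|)\to0$. Then
\begin{equation}\label{eq:lower}
\liminf\,\big[\,2\lambda|m|\,r_N-\tanh(N/\ell)\,\big]\ge0 .
\end{equation}
Suppose in addition that {\rm(a)} $m$ is fixed, or that {\rm(b)}
$N\Gamma^2/\lambda^2\to0$. Then
\begin{equation}\label{eq:main}
2\lambda|m|\,r_N-\tanh(N/\ell)\longrightarrow0 .
\end{equation}
In particular, for fixed $\lambda$ and $0<|m|<1$,
\begin{equation}\label{eq:uniform}
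\lim_{\Gamma\to0}\ \sup_{N\ge2}\,
\Big|R_N-\frac2\Gamma-\frac{\tanh(N/\ell)}{2\lambda|m|}\Big|=0 .
\end{equation}
\end{theorem}

By a global spin flip we may assume $m>0$, and we do so from now on.

\subsection{Variational bounds}

Let $\tau=\operatorname{diag}(\pi_+,\pi_-)$ with $\pi_\pm=(1\pm m)/2$, and set
\[
q=\pi_-/\pi_+,\qquad \chi=1-m^2,\qquad \zeta=\sigma^z-m .
\]
We use the scalar product $\ave{X,Y}=\Tr(\tau^{\otimes N}X^\dagger Y)$ and its
norm $\|\cdot\|$. On one site, the operators $1,\zeta,\sigma^+,\sigma^-$ are
orthogonal, with squared norms $1,\chi,\pi_-,\pi_+$. The average $E_x$ over site
$x$ in the state $\tau$ is an orthogonal projection.

At $\delta=0$ the generator is $A-B$. Here $A=i[\mathcal H,\cdot\,]$ is
antisymmetric and $B=B_1+B_N$ is nonnegative. The operator $B_x$ vanishes on
the range of $E_x$, and has the eigenvalues $\Gamma$ and $\eta\Gamma$ on its
complement.

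If $(B\pm A)X=0$, then $BX=0$ and $AX=0$. Thus $X$ commutes with
$\vec\sigma_1$ and with $\mathcal H$. Taking commutators, it commutes with
$\vec\sigma_2,\vec\sigma_3,\dots$ in turn, and is a scalar. Hence $B\pm A$ is
invertible on the operators of mean zero. For small $\delta$ the steady state
is therefore unique, is analytic in $\delta$, and commutes with $M$. In the rest
of this section we work in the real space of Hermitian operators that commute
with $M$. On this space $A=ig[H_0,\cdot\,]$.

Write the steady state as $\tau^{\otimes N}(1+\delta\varphi)+O(\delta^2)$ and put
$w=\zeta_1-\zeta_N$. By \eqref{eq:bath}, stationarity at first order reads
\[
\ave{\varphi,(A-B)X}+\frac{\Gamma}{2\chi}\ave{w,X}=0\qquad\text{for all }X .
\]
So $\varphi=\frac{\Gamma}{2\chi}(B+A)^{-1}w$. Since
$2J/\Gamma=\delta-\ave{\sigma_1^z-\sigma^z_N}$, we obtain
\begin{equation}\label{eq:rW}
r_N=\frac{W/\chi}{1-\Gamma W/(2\chi)},\qquad W=\ave{w,(B+A)^{-1}w}.
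\end{equation}

Put $\cE(X)=\ave{X,BX}$. We call $(Y_1,Y_N)$ a \emph{boundary pair} if
$E_1Y_1=E_NY_N=0$. For such a pair we put
$\cF=\ave{Y_1,B_1^{-1}Y_1}+\ave{Y_N,B_N^{-1}Y_N}$.

\begin{lemma}\label{lem:var}
Let $(Y_1,Y_N)$ be a boundary pair.
\begin{enumerate}
\item[\rm(i)] If $w-AV=Y_1+Y_N$, then $W\le\cE(V)+\cF$.
\item[\rm(ii)] If $AU=Y_1+Y_N$, then $\ave{w,U}^2\le W\,(\cE(U)+\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $U_0$ and $V_0$ by $U_0\pm V_0=(B\pm A)^{-1}w$. Then
\[
BU_0+AV_0=w,\qquad BV_0+AU_0=0,\qquad W=\ave{w,U_0}=\cE(U_0)+\cE(V_0).
\]
In case (i) we get $W=\ave{V,BV_0}+\ave{Y_1+Y_N,U_0}$. In case (ii) we get
$\ave{w,U}=\ave{U,BU_0}-\ave{Y_1+Y_N,V_0}$. Both claims follow from the
Cauchy--Schwarz inequality, since $\ave{Y_1+Y_N,X}^2\le\cF\,\cE(X)$.
\end{proof}

Taking $V=0$ shows that the denominator in \eqref{eq:rW} is nonnegative. Hence
$r_N\ge W/\chi\ge0$.

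The trial operators must be conserved exactly, apart from a boundary pair. To
leading order their boundary terms will be the bilinear expressions
\begin{equation}
Q_1[c]=\sum_{j=0}^{N-2}c_j\,\sigma^+_1\sigma^-_{2+j}+\hc,\qquad
Q_N[c]=\sum_{j=0}^{N-2}c_j\,\sigma^+_{N-1-j}\sigma^-_N+\hc
\end{equation}
For $x=1,N$ they satisfy
\begin{equation}\label{eq:Qnorm}
B_xQ_x[c]=\eta\Gamma\,Q_x[c],\qquad \|Q_x[c]\|^2=\frac\chi2\sum_j|c_j|^2 .
\end{equation}
Reflection of the chain exchanges $Q_1[c]$ and $Q_N[\bar c]$.

\section{The Auxiliary Spin Method}
\label{sec:aux}

We adjoin a spin $\vec S$ of size $s$ and put
\[
p=s+\tfrac12,\qquad \nu=s-S^z\in\{0,\dots,2p-1\},\qquad b=S^+/\sqrt{2p}.
\]
The auxiliary spin is given the state $\omega\propto q^\nu$. The scalar product
and the mean $\ave{\cdot}$ now refer to $\omega\otimes\tau^{\otimes N}$. The
average $\Pi$ over the auxiliary spin is again an orthogonal projection. We drop
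the site index when only one site is involved.

Conjugation by a unitary that conserves $S^z+M/2$ preserves the scalar product.
If $X$ changes $S^z+M/2$ by a definite amount $d$, then
$\|X^\dagger\|\le q^{-|d|/2}\|X\|$. We also use repeatedly that operators $X_x$
are mutually orthogonal if $E_xX_x=0$ and $X_x$ acts on no site beyond $x$.

\subsection{Exact relations}

Let $K_x=\vec S\cdot\vec\sigma_x+\frac12$, so that $K_x^2=p^2$. For a real
parameter $u$ define
\begin{equation}
n=u^2+p^2,\qquad L_x=\frac{u+iK_x}{\sqrt n},\qquad k_x=\frac{K_x}n,\qquad
T_x=L_x\cdots L_1,\qquad T=T_N .
\end{equation}
The operator $L$ is unitary and commutes with the total spin. It satisfies
$L(u)^\dagger=-L(-u)$ and $\partial_uL=-ikL$. Moreover
$\partial_uk=-\varrho k$, with $\varrho=2u/n$.

The identity $[K_x,K_{x+1}]=(K_{x+1}-K_x)P_{x,x+1}$ gives Sutherland's relation
in the form
\[
[P_{x,x+1},L_{x+1}L_x]=L_{x+1}L_xk_x-k_{x+1}L_{x+1}L_x .
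\]
Summing over $x$, we get $T^\dagger(H_0+k_N)T=H_0+k_1$. Let $F$ be an operator on
the auxiliary spin, and let
\[
I=iT^\dagger\partial_uT=\sum_xT_{x-1}^\dagger k_xT_{x-1}.
\]
The summed relation and its $u$-derivative give
\begin{align}
i[H_0+k_1,T^\dagger FT]&=T^\dagger\, i[k_N,F]\,T,\label{eq:consF}\\
i[H_0+k_1,I]&=\varrho\,(k_1-T^\dagger k_NT).\label{eq:consI}
\end{align}
Since $k_1$ commutes with $\omega\otimes\tau$, we also have
\begin{equation}\label{eq:cyc}
E_1\Pi\,[k_1,X]=0\qquad\text{for every }X.
\end{equation}

For a single site,
\begin{equation}\label{eq:step}
n(L^\dagger FL-F)=(iu+K)[F,K],\qquad
\partial_u(L^\dagger FL)=L^\dagger\, i[k,F]\,L .
\end{equation}
If $F$ is a function of $\nu$, the first formula gives
$E(L^\dagger FL)=E(LFL^\dagger)=\Psi F$, where $\Psi=1+\cG/n$ and
\begin{equation}\label{eq:bd}
\cG F(\nu)=\pi_+\gamma_\nu\,[F(\nu-1)-F(\nu)]+\pi_-\gamma_{\nu+1}\,[F(\nu+1)-F(\nu)],
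\qquad\gamma_\nu=\nu(2p-\nu).
\end{equation}
Thus $\Psi$ is a birth--death Markov chain, reversible with respect to $\omega$.
For $F=b$ we use $[b,K]=-b\sigma^z+\sqrt{2p}\,(S^z/p)\sigma^+$ and obtain
\begin{equation}\label{eq:bexact}
n(L^\dagger bL-b)=-\sigma^zb\,(p+iu-\nu)-b
+\sqrt{2p}\,\Big\{\Big[(p+iu-\nu)\frac{S^z}p+b^\dagger b\Big]\sigma^+-b^2\sigma^-\Big\}.
\end{equation}

\subsection{Expansion at large spin}

We take $u=p\tan\alpha$, with $\alpha\in(-\frac\pi2,\frac\pi2)$ fixed, and set
\begin{equation}
z=\frac1{p-iu}=\frac{e^{i\alpha}\cos\alpha}p,\qquad a=1-mz,\qquad
\eps=\frac1{mp}.
\end{equation}
Then $p\varrho=\sin2\alpha$. The small parameter is $\eps$. For small $\eps$ we
have $(1-|a|)^{-1}\le Cp/m$. Constants $C$ depend only on $m_0$ and $\alpha$,
unless stated otherwise.

For operators, $O(t)$ and $o(t)$ refer to the norm $\|\cdot\|$. We also need a
notation that is stable under products. An operator on the auxiliary spin and
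one site is $\cO(t)$ if it changes $\nu$ by a bounded amount and its matrix
elements in the $(\nu,\sigma^z)$ basis are at most $Ct(1+m\nu)^C$. Then
$\cO(t)\cO(t')=\cO(tt')$. Since $q\le e^{-2m}$, the moments of $m\nu$ are
bounded, and so $\cO(t)$ implies $O(t)$.

For example, $b=\cO(m^{-1/2})$ and $\nu+1=\cO(1/m)=\cO(p\eps)$. It follows that
\begin{equation}\label{eq:Kexp}
K=p\sigma^z+\sqrt{2p}\,(b\sigma^-+b^\dagger\sigma^+)+\cO(p\eps),\qquad
L=\frac{u+ip\sigma^z}{\sqrt n}+\cO(\eps^{1/2}).
\end{equation}
Up to relative errors exponentially small in $1/\eps$, the mean of $\nu$ is
$\bar\nu=\pi_-/m$ and its variance is $\chi/(4m^2)$. Also
$\|b\|^2=(\pi_-/m)(1+O(\eps))$. From \eqref{eq:bd},
\begin{equation}\label{eq:Gnu}
\cG\nu=-2pm(\nu-\bar\nu)+\cO(1/m).
\end{equation}

We first show that $b$ is transported almost linearly along the chain.

\begin{lemma}\label{lem:lin}
Uniformly in $x$,
\begin{equation}\label{eq:lin}
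T_x^\dagger bT_x=a^xb+\sqrt{2p}\,z\sum_{y=1}^xa^{x-y}\sigma^+_y+\Delta_x,\qquad
\|\Delta_x\|+\|\Delta_x^\dagger\|\le C\sqrt{\eps/m}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bexact}, $L^\dagger bL=ab+\sqrt{2p}\,z\sigma^++e+e'$, where
\[
e=\frac{mb\nu-b}n=\cO(m^{-1/2}p^{-2}),\qquad e'=\cO(m^{-1/2}p^{-1}),\qquad Ee'=0 .
\]
Iteration gives \eqref{eq:lin} with
$\Delta_x=\sum_ya^{x-y}T_{y-1}^\dagger(e+e'_y)T_{y-1}$. The terms with $e$
contribute at most $Cm^{-1/2}p^{-2}(p/m)=Cm^{-1/2}\eps$. The terms with $e'$ are
mutually orthogonal, and contribute at most
$Cm^{-1/2}p^{-1}(p/m)^{1/2}=C\sqrt{\eps/m}$.
\end{proof}

At the left end we need the map $\Lambda(X)=(1-E)\,\Pi\,L^\dagger XL$, from
operators on the auxiliary spin to operators on one site. It annihilates
constants. By \eqref{eq:step} and the invariance of the mean, its
$u$-derivative is $\Lambda'(X)=\Pi\,i[k,L^\dagger XL]$.

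\begin{lemma}\label{lem:Lambda}
The norms of $\Lambda$ and $p\Lambda'$ are at most $C\sqrt{m/p}$. Moreover,
\[
\Lambda(b)=\sqrt{2p}\,z\,(1+O(\eps))\,\sigma^+,\qquad
\Lambda'(b)=i\sqrt{2p}\,z^2(1+O(\eps))\,\sigma^+,
\]
and $\|\Lambda(\nu)\|+p\|\Lambda'(\nu)\|\le C\eps$.
\end{lemma}

\begin{proof}
We have
\[
\Lambda(X)=\sum_{Y=\zeta,\sigma^\pm}\frac{\ave{\psi_Y,X}}{\|Y\|^2}\,Y,\qquad
\psi_Y=E(LYL^\dagger).
\]
Both $\nu-\sigma^z/2$ and $\sqrt{2p}\,b+\sigma^+$ commute with $L$. Hence, by
\eqref{eq:bd} and by \eqref{eq:bexact} at $-u$,
\begin{equation}\label{eq:psi}
\psi_\zeta=\frac{2\,\cG\nu}n,\qquad
\psi_{\sigma^+}=\psi_{\sigma^-}^\dagger
=\sqrt{2p}\,\Big(m\bar z\,b-\frac{mb\nu-b}n\Big).
\end{equation}
Thus $\psi_\zeta=O(1/p)$, and
$\psi_{\sigma^+}=\sqrt{2p}\,m\bar z\,b+O(\eps\sqrt{m/p})$. The dependence on $u$
is explicit, with $\partial_uz=iz^2$ and $\partial_un^{-1}=-\varrho/n$. All the
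claims follow from the values of $\|b\|$ and $\|\nu-\bar\nu\|$.
\end{proof}

The same bounds hold when $X$ also acts on other sites, since tensoring with the
identity does not change the norm of a map between Hilbert spaces. We write
$\Lambda_1$ for the map that produces site $1$.

\subsection{Loss of memory}

The next lemma is needed only in case (a) of the theorem. It keeps errors from
accumulating along an arbitrarily long chain.

\begin{lemma}\label{lem:memory}
Fix $m$ and $\alpha$, and let $t=\lceil p^{3/2}\rceil$. For all sufficiently
large $p$ and every operator $X$ on the auxiliary spin,
\[
\|(1-\Pi)\,T_{2t}^\dagger XT_{2t}\|\le\tfrac12\|X\| .
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $m$. Let $\Theta_h$ project onto
$\nu\le h$.

\emph{The first $t$ sites remove the high levels.} For the chain $\Psi$, the
mean time needed to pass from $\nu$ to $\nu-1$ is
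\[
\frac{n\,\omega(\{\nu,\nu+1,\dots\})}{\omega(\nu)\,\pi_+\gamma_\nu}
\le\frac n{m\gamma_\nu}.
\]
So $0$ is reached from any level in mean time at most $Cp\log p$. By
stationarity, a chain started at $0$ lies above $h$ with probability at most
$\omega(\nu>h)/\omega(0)$, at every time. Therefore
\[
\theta:=\max_\nu\,\big[\Psi^t(1-\Theta_h)\big](\nu)
\le\frac{q^{h+1}}{1-q}+\frac{Cp\log p}t .
\]
Put $X'=T_t^\dagger XT_t$. The average of $T_t(1-\Theta_h)T_t^\dagger$ over the
sites is $f=\Psi^t(1-\Theta_h)$. Hence
\[
\|(1-\Theta_h)X'\|^2=\Tr(\omega X^\dagger fX),\qquad
\|X'(1-\Theta_h)\|^2=\Tr(\omega fX^\dagger X),
\]
and both are at most $\theta\|X\|^2$. We fix $h$ so that
$\|X'-\Theta_hX'\Theta_h\|\le\frac14\|X\|$ for all large $p$.

The operator $\Theta_hX'\Theta_h$ is a sum of $(h+1)^2$ matrix units
$|\nu\rangle\langle\nu'|$, each multiplied by a chain operator of norm at most
$C_h\|X\|$. It is therefore enough to prove, for each fixed matrix unit $Y$,
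that
\begin{equation}\label{eq:unit}
\|(1-\Pi)G\|\to0\quad(p\to\infty),\qquad G=T_t^\dagger YT_t .
\end{equation}

\emph{The next $t$ sites remove the low levels.} Apply Lemma~\ref{lem:lin} with
$u$ replaced by $-u$ and the order of the sites reversed. It shows that
$T_tbT_t^\dagger$ is a chain operator plus $o(1)$, because $|a|^t\to0$. Chain
operators commute with $Y$. Left and right multiplication by $Y$ are bounded
uniformly in $p$. Thus
\[
\|[b,G]\|=\|[T_tbT_t^\dagger,Y]\|\to0,
\]
and likewise $\|[b^\dagger,G]\|\to0$.

Let $G_{\nu\nu'}$ be the matrix elements of $G$, which are chain operators, and
let $\beta_\nu=\sqrt{\gamma_\nu/2p}$. Then $\beta_0=0$ and
$\beta_\nu\to\sqrt\nu$. For fixed $\nu,\nu'$ we have shown that
\[
\beta_{\nu+1}G_{\nu+1,\nu'}-\beta_{\nu'}G_{\nu,\nu'-1}\to0,\qquad
\beta_\nu G_{\nu-1,\nu'}-\beta_{\nu'+1}G_{\nu,\nu'+1}\to0 .
\]
By induction, $G_{\nu\nu'}\to0$ for $\nu\neq\nu'$, and
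$G_{\nu\nu}-G_{00}\to0$. So $\tilde G=G-G_{00}$ satisfies
$\|\Theta_{h'}\tilde G\Theta_{h'}\|\to0$ for every fixed $h'$.

Finally, $\tilde G$ has operator norm at most $2$ and changes $S^z+M/2$ by a
definite amount, at most $h$. Hence $\tilde G(1-\Theta_{h'})$ and
$(1-\Theta_{h'})\tilde G$ have norm at most $C_hq^{h'/2}$. Letting
$h'\to\infty$ gives $\|\tilde G\|\to0$. This proves \eqref{eq:unit}, since
$(1-\Pi)G=(1-\Pi)\tilde G$.
\end{proof}

Suppose that $X$ also acts on sites outside a block of length $2t$. Then $\Pi X$
commutes with the factors $L$ of that block. The lemma therefore shows that
conjugation by the block reduces $\|(1-\Pi)X\|$ by at least a factor of two.
Conjugation by a shorter block does not increase it.

\subsection{The trial operators}

The first trial operator is the level of the auxiliary spin after it has
crossed the chain.

\begin{proposition}\label{prop:U}
Let $u=0$ and $U=\Pi\,T^\dagger\nu T$. Put $a_2=1-2m/p$ and
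$d_j=a_2^{N-2-j}a^j$. Then $i[H_0,U]=Y_1+Y_N$ for a boundary pair. Uniformly in
$N$,
\begin{align*}
(1-E_N)U&=\frac2p\,Q_N[a^j]+O(\eps),&
Y_N&=\frac2{p^2}\,Q_N[-ia^j]+O(\eps/p),\\
(1-E_1)U&=\frac2p\,Q_1[d]+O(\eps),&
Y_1&=\frac2{p^2}\,Q_1[-id]+O(\eps/p),
\end{align*}
and $\ave{w,U}=\chi\eps\,(1-a_2^{N-1})+O(\eps^2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:consF} we may take
\[
Y_1=-\Pi\,i[k_1,T^\dagger\nu T],\qquad Y_N=\Pi\,T^\dagger i[k_N,\nu]\,T .
\]
Here $E_1Y_1=0$ by \eqref{eq:cyc}. Also $E_NY_N=0$, because
$E(L^\dagger i[k,\nu]L)=\partial_u(\cG\nu/n)$ vanishes at $u=0$.

We have $[\nu,K]=\sqrt{2p}\,(b^\dagger\sigma^+-b\sigma^-)$. Together with
\eqref{eq:step}, \eqref{eq:Kexp} and \eqref{eq:Gnu}, this gives
\begin{align}
L^\dagger(\nu-\bar\nu)L&=a_2(\nu-\bar\nu)+\sqrt{2/p}\,(b\sigma^-+\hc)+e+e',
\label{eq:nustep}\\
L^\dagger i[k,\nu]L&=\sqrt{2p}\,p^{-2}\,(-ib\sigma^-+\hc)+\cO(\eps/p).\nonumber
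\end{align}
Here $e=\cO(\eps/p)$ is a function of $\nu$, while $e'=\cO(\eps)$ and $Ee'=0$.
Use these formulas at site $N$, insert \eqref{eq:lin} for
$T_{N-1}^\dagger bT_{N-1}$, and recall that $\Pi b=0$. This gives the two
statements at the right end.

At the left end, write $T^\dagger\nu T=L_1^\dagger\,\Xi\,L_1$, where $\Xi$ acts
on the auxiliary spin and on sites $2,\dots,N$. Then $(1-E_1)U=\Lambda_1(\Xi)$
and $Y_1=-\Lambda_1'(\Xi)$. Iterating \eqref{eq:nustep} and using
\eqref{eq:lin}, we find
\[
(1-\Pi)\,\Xi=a_2^{N-1}(\nu-\bar\nu)
+\sqrt{2/p}\,\sum_{j=0}^{N-2}d_j\,(b\sigma^-_{2+j}+\hc)+O(\sqrt\eps/m).
\]
To see the error bound, note that the terms with $e$ sum to
$O((\eps/p)(p/m))=O(\eps/m)$. The terms with $e'$ or $\Delta$ are orthogonal for
different $j$, and have norm $O(\eps\,a_2^{N-2-j})$. They sum to
$O(\eps\sqrt{p/m})=O(\sqrt\eps/m)$. Lemma~\ref{lem:Lambda} now gives the two
statements at the left end.

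Finally, $\ave{\zeta_N,U}=\ave{\psi_\zeta,\nu}$ and
$\ave{\zeta_1,U}=\ave{\psi_\zeta,\Psi^{N-1}\nu}$. By \eqref{eq:Gnu} and
\eqref{eq:psi},
\[
\psi_\zeta=-\frac{4m}p(\nu-\bar\nu)+O(\eps/p),\qquad
\Psi^{N-1}(\nu-\bar\nu)=a_2^{N-1}(\nu-\bar\nu)+O(\eps/m).
\]
Since $\psi_\zeta$ has mean zero, the two overlaps are $-\chi\eps$ and
$-\chi\eps\,a_2^{N-1}$, up to $O(\eps^2)$.
\end{proof}

The second trial operator is the charge $I$, corrected so that its time
derivative comes exactly from a boundary pair.

\begin{proposition}\label{prop:V}
Let $\eps\to0$ at fixed $\alpha$. Assume that $m$ is fixed or that $N/p^2\to0$.
Put $c_j=e^{2i\alpha}a^j$. There is a Hermitian operator $V_\alpha$ commuting
with $M$, with $i[H_0,V_\alpha]=Y_1+Y_N$ for a boundary pair, such that
\begin{align*}
(1-E_N)V_\alpha&=Q_N[c]+o(\sqrt{p/m}),&
Y_N&=-\sin2\alpha\;\zeta_N+Q_N[izc]+o(\sqrt\eps),\\
(1-E_1)V_\alpha&=Q_1[c]+o(\sqrt{p/m}),&
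Y_1&=\sin2\alpha\;\zeta_1+Q_1[-izc]+o(\sqrt\eps).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: the correction.} Let $F(\nu)$ solve $\cG F=m(\nu-\bar\nu)$.
Multiplying \eqref{eq:bd} by $\omega$ and summing over the levels from $\nu$
upwards gives
\[
F(\nu)-F(\nu-1)=-\frac{\nu-2p\,y_\nu}{\nu(2p-\nu)},\qquad
y_\nu=\frac{q^{2p-\nu}-q^{2p}}{1-q^{2p}} .
\]
For $\nu\le p$ we have $0\le y_\nu\le Cm\nu e^{-2/\eps}$. For $\nu>p$ we have
$0\le1-y_\nu\le Cm(2p-\nu)$, so the increment is at most $Cm$ in modulus. In
that range $m\nu>1/\eps$, and hence $m\le(\eps/p)(m\nu)^2$. In both ranges the
increment is therefore $-1/(2p)+\cO(\eps/p)$. Consequently
\begin{equation}\label{eq:FK}
[F,K]=\frac{b\sigma^--b^\dagger\sigma^+}{\sqrt{2p}}+\cO(\eps^{3/2}).
\end{equation}

Define two operators on the auxiliary spin and one site:
\[
D=K-\ave K-p\zeta+n(L^\dagger FL-F),\qquad
Z=L^\dagger i[K,F]L-\varrho\,(K-\ave K).
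\]
We have $E(K-\ave K)=-m(\nu-\bar\nu)=-\cG F$. Also
$E(L^\dagger i[K,F]L)=n\,\partial_u(\cG F/n)=-\varrho\,\cG F$. It follows that
\begin{equation}\label{eq:meanzero}
ED=0,\qquad EZ=0 .
\end{equation}
Next we insert \eqref{eq:Kexp} and \eqref{eq:FK}. For $D$ we use
\eqref{eq:step}. For $Z$ we use that conjugation by the leading part of $L$
multiplies $\sigma^-$ by $-e^{-2i\alpha}$. The result is
\begin{align}
D&=\Big(\frac{p+iu}{\sqrt{2p}}\,b\sigma^-+\hc\Big)+\cO(p\eps),\label{eq:D}\\
Z&=-\sin2\alpha\;\zeta+\Big(\frac{ie^{2i\alpha}}{\sqrt{2p}}\,b\sigma^-+\hc\Big)
+\cO(\eps).\label{eq:Z}
\end{align}

\emph{Step 2: the conservation law.} Put
\[
\hat V=\sum_{x=1}^NT_{x-1}^\dagger D_xT_{x-1},\qquad V_\alpha=\Pi\hat V .
\]
The sum telescopes:
$\hat V+nF+pM=n(I+T^\dagger FT)+\text{const}$. By \eqref{eq:consF} and
\eqref{eq:consI}, $i[H_0,V_\alpha]=Y_1+Y_N$ with
\[
Y_1=\Pi\Big(\varrho\,(K_1-\ave K)-i[k_1,\hat V+nF+pM]\Big),\qquad
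Y_N=\Pi\,T_{N-1}^\dagger Z_NT_{N-1}.
\]
This is a boundary pair, by \eqref{eq:cyc} and \eqref{eq:meanzero}.

\emph{Step 3: the right end.} By \eqref{eq:meanzero},
$(1-E_N)V_\alpha=\Pi\,T_{N-1}^\dagger D_NT_{N-1}$. Insert \eqref{eq:D},
\eqref{eq:Z} and \eqref{eq:lin}, and use $(p+iu)z=e^{2i\alpha}$. This gives the
two statements at site $N$. The errors are $O(1/m)=O(\sqrt\eps\sqrt{p/m})$ and
$O(\eps)$ respectively.

\emph{Step 4: the left end.} Write $\hat V=D_1+L_1^\dagger\,\Xi\,L_1$. Since
$\Pi[k_1,F]=\Pi[k_1,M]=0$, we have
\[
(1-E_1)V_\alpha=\Pi D_1+\Lambda_1(\Xi),\qquad
Y_1=\varrho\ave{S^z}\zeta_1-\Pi\,i[k_1,D_1]-\Lambda'_1(\Xi).
\]
Here $\Pi D_1=O(1/m)$ and $\varrho\ave{S^z}=\sin2\alpha+O(\eps)$. The operator
$\Pi D$ commutes with $\sigma^z$, so the leading term of $K$ drops out of
$\Pi[k,D]$. Therefore $\Pi[k_1,D_1]=O(\eps)$.

By \eqref{eq:D} and \eqref{eq:lin},
\begin{equation}\label{eq:Xi}
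(1-\Pi)\,\Xi=\sum_{j=0}^{N-2}
\Big(\frac{p+iu}{\sqrt{2p}}\,a^j\,b\sigma^-_{2+j}+\hc\Big)+\sum_{j=0}^{N-2}\Xi_j,
\qquad\|\Xi_j\|\le\frac Cm .
\end{equation}
The error $\Xi_j$ comes from $D_{2+j}$, conjugated through $j$ sites. These
errors are mutually orthogonal. We claim that
\begin{equation}\label{eq:sum}
\sum_j\|\Xi_j\|^2=o(p^2/m^2).
\end{equation}
If $N/p^2\to0$, this is immediate.

Suppose instead that $m$ is fixed, and let $j_0=2\lceil p^{3/2}\rceil$. The terms
with $j\le j_0$ contribute $O(p^{3/2})$. After $j_0$ conjugations, the part of
$D$ outside the range of $\Pi$ has norm at most $C(\sqrt p\,|a|^{j_0}+1)\le C$.
By Lemma~\ref{lem:memory}, each further block of length $j_0$ halves this norm.
So for $j>j_0$,
\[
\|\Xi_j\|\le C\,2^{-\lfloor j/j_0\rfloor}+C\sqrt p\,|a|^j .
\]
The sum in \eqref{eq:sum} is thus $O(p^{3/2})$, whatever the value of $N$. This
proves the claim.

Now apply Lemma~\ref{lem:Lambda} to \eqref{eq:Xi}. By \eqref{eq:sum},
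\[
\Lambda_1(\Xi)=Q_1[c]+o(\sqrt{p/m}),\qquad
\Lambda_1'(\Xi)=Q_1[izc]+o(\sqrt\eps).
\]
This gives the two statements at site $1$.
\end{proof}

\section{Fourier's Law in the Heisenberg Chain}
\label{sec:fourier}

We now prove Theorem~\ref{thm:main}. Put $p_0=g/(\eta\Gamma)=m\ell$. The
hypothesis says that $mp_0\to\infty$, and in particular $\ell\to\infty$. Passing
to a subsequence, we may assume that $N/\ell\to t\in[0,\infty]$. We shall show
that
\begin{equation}\label{eq:goal}
\liminf\frac{gmW}\chi\ge\tanh t,\qquad\text{and, under (a) or (b),}\qquad
\limsup\frac{gmW}\chi\le\tanh t .
\end{equation}
The first inequality gives \eqref{eq:lower}, because $r_N\ge W/\chi$. The second
implies $\Gamma W/\chi=O(\Gamma/gm)\to0$, so \eqref{eq:main} follows from
\eqref{eq:rW}. In case (a) the sequence of lengths is arbitrary, and this gives
\eqref{eq:uniform}.

\subsection{Lower bound}

We may assume $t>0$. Choose $2p$ to be the integer nearest to $2p_0$. Let
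$\tilde U$ be the operator $U$ of Proposition~\ref{prop:U} minus its mirror
image. Then
\[
\ave{w,\tilde U}=2\chi\eps\,\big(1-e^{-2t}+o(1)\big).
\]
At the right end,
\[
(1-E_N)\tilde U=\frac2p\,Q_N[a^j-d_j]+O(\eps),
\]
and the boundary term of $A\tilde U$ is
\[
\frac{2g}{p^2}\,Q_N[-i(a^j+d_j)]+O(g\eps/p).
\]
The terms at the left end are minus the mirror images of these. Now use
\eqref{eq:Qnorm}, together with $\eta\Gamma=(g/p)(1+o(1))$:
\[
\cE(\tilde U)+\cF
=\frac{4\chi g}{p^3}\Big[\sum_{j=0}^{N-2}
\big((a^j-d_j)^2+(a^j+d_j)^2\big)+o(\ell)\Big].
\]
The sums are geometric:
\[
\sum_ja^{2j}=\frac\ell2\big(1-e^{-2t}+o(1)\big),\qquad
\sum_jd_j^2=\frac\ell2\big(e^{-2t}-e^{-4t}+o(1)\big).
\]
Hence $\cE(\tilde U)+\cF=4\chi gm\eps^2\,(1-e^{-4t}+o(1))$. By
Lemma~\ref{lem:var}(ii),
\[
\liminf\frac{gmW}\chi\ge\frac{(1-e^{-2t})^2}{1-e^{-4t}}=\tanh t .
\]

\subsection{Upper bound}

Fix a complex number $\mu=|\mu|e^{i\alpha}$ with positive real part. Choose $2p$
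to be the integer nearest to $2p_0\cos\alpha/|\mu|$. Then $p_0z\to\mu$, and
\[
\sum_{j\ge0}|a^j-e^{-\mu j/\ell}|^2=o(\ell).
\]
Proposition~\ref{prop:V} applies under either (a) or (b). Changing the sign of
$\alpha$ replaces $z$ and $c$ by their complex conjugates. We associate with the
operator $(V_\alpha-V_{-\alpha})/2$ the real function
\[
f_\mu(y)=\operatorname{Im}\big(e^{2i\alpha}e^{-\mu y}\big),\qquad
f_\mu(0)=\sin2\alpha .
\]

Let $f$ be a fixed finite real linear combination of such functions, with
$f(0)=1$. Let $\tilde V$ be $1/g$ times the same combination of the operators.
By Proposition~\ref{prop:V},
\[
(1-E_x)\tilde V=\frac1g\Big(Q_x[\,if(j/\ell)\,]+o(\sqrt\ell)\Big),\qquad x=1,N,
\]
and $w-A\tilde V=Y_1+Y_N$ for a boundary pair with
\[
Y_1=\frac1{p_0}\Big(Q_1[f'(j/\ell)]+o(\sqrt\ell)\Big),\qquad
Y_N=-\frac1{p_0}\Big(Q_N[f'(j/\ell)]+o(\sqrt\ell)\Big).
\]
The terms proportional to $\zeta_1$ and $\zeta_N$ have cancelled against $w$.
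Observe that
\[
\frac{\eta\Gamma\ell}{g^2}=\frac{\ell}{\eta\Gamma p_0^2}=\frac1{gm}.
\]
Lemma~\ref{lem:var}(i) and \eqref{eq:Qnorm} therefore give
\begin{equation}\label{eq:H1}
\limsup\frac{gmW}\chi\le\int_0^t\big(f^2+f'^2\big)\,dy .
\end{equation}

It remains to optimize $f$. We claim that the functions $f_\mu$ span a dense
subspace of the real Sobolev space $H^1(0,\infty)$. Suppose that $\phi$ is
orthogonal to all of them. The function
\[
\Phi(\mu)=\int_0^\infty(\phi-\mu\phi')\,e^{-\mu y}\,dy
\]
is holomorphic for $\operatorname{Re}\mu>0$. Orthogonality says that
$\mu^2\Phi(\mu)$ is real there, so it is constant. Since $\Phi(\mu)=O(\mu^{-1/2})$
as $\mu\downarrow0$, the constant is zero. In terms of the Laplace transform
$\hat\phi$, this means
\[
(1-\mu^2)\,\hat\phi(\mu)+\mu\,\phi(0)=0 .
\]
Setting $\mu=1$ gives $\phi(0)=0$. Hence $\hat\phi=0$ and $\phi=0$, which proves
the claim.

The value $f(0)$ is continuous on $H^1$. So \eqref{eq:H1} holds for every
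$f\in H^1(0,\infty)$ with $f(0)=1$. For finite $t$ we take
$f(y)=\cosh(t-y)/\cosh t$ on $[0,t]$, with any $H^1$ extension. For $t=\infty$ we
take $f(y)=e^{-y}$. In both cases the integral equals $\tanh t$. This proves
\eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\qed

\section{Discussion}
\label{sec:disc}

Define the conductivity by the mean gradient inside the chain,
$\kappa_N=(N-1)/r_N$. When $N/\ell\to t\in(0,\infty)$, the theorem gives
\begin{equation}
\kappa_N=\frac{4\lambda^2}{\eta\Gamma}\;t\coth t\;(1+o(1)).
\end{equation}
For small $t$ this is almost independent of the length, so the chain appears to
obey Fourier's law. The apparent conductivity, however, is set by the bath
coupling. For $N\gg\ell$ one has $\kappa_N\simeq2\lambda|m|N$, and transport is
ballistic. A single formula thus contains both the normal behaviour reported
for short chains \cite{MHGM} and the divergence anticipated in \cite{MW}.

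The theorem also compares the two kinds of bath. At equal $\Gamma$, the crossover
length is twice as large for the master equation as for the stochastic bath.
The resistance of a long chain is the same for both:
\begin{equation}
\lim_{\Gamma\to0}\ \liminf_{N\to\infty}r_N
=\lim_{\Gamma\to0}\ \limsup_{N\to\infty}r_N=\frac1{2\lambda|m|}.
\end{equation}
At fixed $N$, by contrast, $r_N\to0$ as $\Gamma\to0$. The two limits do not
commute.

The form of the trial operators suggests a physical picture, which the proof
does not use. A magnetized chain supports transverse spin waves even at high
temperature \cite{KIP}. Here their frequency is $2\lambda k^2/|m|$ at small wave
number $k$. For $k\lesssim1/\ell$ they are too slow to leave the end of the chain
before the bath damps them, and they are mostly reflected. These waves account
for all of $r_N$.

Case (b) of the theorem follows the divergence of $r_N$ towards zero
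magnetization. Take $m=h_NN^{-1/2}$ and $\Gamma=\lambda N^{-1/2}/h_N$, where
$h_N\to\infty$ arbitrarily slowly. Then
\[
r_N=\big(\tanh(\eta/2)+o(1)\big)\,\frac{\sqrt N}{2\lambda h_N}.
\]
Up to the slowly varying factor, this is the square-root growth seen
numerically at $m=0$ \cite{Znidaric}. It agrees with the length scale $m^{-2}$
of kinetic theory \cite{GV}. We have not proved the square-root law at $m=0$ and
fixed $\Gamma$.

The result has other limitations. It concerns linear response and identical
contacts of the form \eqref{eq:bath}. It requires $\Gamma\ll\lambda|m|$, and we
give no rate for the error. The simulations of \cite{MW} used stronger contacts
and a finite temperature difference, so we make no numerical comparison with
them. The construction relies on integrability, and says nothing about the
chaotic Ising chain also studied there.

\section{Conclusions}
\label{sec:final}

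We have determined the resistance of the Heisenberg chain in a field between
weakly coupled baths, uniformly in its length and at any finite, nonzero bath
temperature. Beyond the contact term $2/\Gamma$, it equals
$\tanh(N/\ell)/(2\lambda|m|)$. The proof consists of matching upper and lower
variational bounds, and needs neither the steady state nor a hydrodynamic
assumption.

Finite temperature differences remain to be treated. So does the regime
$\Gamma\gtrsim\lambda|m|$, in which the auxiliary spin can no longer be
linearized.

\end{document}
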